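\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Mbar}{\overline{\mathrm{M}}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\SJ}{\mathsf{SJ}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tR}{\widetilde{R}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Alt}{Alt}

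\title{Jordan polynomials and the ideal of points on a rational normal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Veronese compactification $V_{d,n}\subseteq(\PP^d)^n$ is the closure of the set of configurations lying on a rational normal curve. Speyer and Sturmfels asked for its equations. We show that at non-degenerate configurations the scheme-theoretic form of this question is a problem in Jordan theory. In the lowest degrees where equations can occur, the minimal generators of the ideal are dual to the reversible associative polynomials modulo the Jordan polynomials, and the normalization is dual to the free Jordan pair. It follows that bracket polynomials of bounded degree cannot define all these schemes, that the number of local equations can grow factorially, and that Glennie's identity produces non-normal points. We also prove that for $d\ge3$ the known Gale equations give the correct scheme structure on the non-degenerate locus only when $n=d+4$.
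\end{abstract}

\maketitle

\section{Introduction}

Six points of the plane lie on a conic exactly when one determinant vanishes. For $n$ points of $\PP^d$ the corresponding locus is the \emph{Veronese compactification} $V_{d,n}\subseteq(\PP^d)^n$, the closure of the set of $n$-tuples of distinct points on a rational normal curve. Caminata, Giansiracusa, Moon and Schaffler~\cite{CGMS18} took up the question of Speyer and Sturmfels of finding its equations. They proved that $V_{2,n}$ is a normal determinantal scheme, and for $d\ge3$ they built equations from the Gale transform. The difficulties they met, an extra component and non-normal points, all occur at degenerate configurations.

One might therefore hope that the non-degenerate locus behaves as it does for conics. We show that it does not, and we identify the reason. Its ideal encodes the problem of recognizing Jordan polynomials among associative ones. Its normalization detects the identities that hold in special Jordan algebras and fail in the exceptional one.

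\subsection{Results and proof outlines}

We work over $\CC$. A configuration is \emph{degenerate} if it lies in a hyperplane, and $Y_{d,n}$ is the locus of such configurations. A \emph{bracket} is the determinant of $d+1$ of the points, and the \emph{degree} of a bracket polynomial is its degree in the brackets.

Moving $d+1$ independent points to the coordinate points identifies a chart of the cone over $V_{d,n}$ with $\GL_{d+1}\times C_{d+1,n-d-1}$. Here the \emph{Cauchy cone} $C_{r,s}$ is the closure of the set of $r\times s$ matrices
\begin{equation}\label{eq:cauchy}
a_{ij}=\frac{u_iv_j}{x_i-y_j}.
\end{equation}
Let $S=\CC[a_{ij}]$, let $\fm$ be the ideal of the origin, let $I$ be the ideal of $C_{r,s}$, and let $\tR$ be the normalization of $R=S/I$. These are graded by the degree in each row and each column. We write $\two$ for the degree that is $2$ in all of them.

On the Jordan side, consider the alternating words
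\[
X_{\sigma(1)}Y_{\tau(1)}X_{\sigma(2)}\cdots Y_{\tau(m-1)}X_{\sigma(m)},
\]
where $\sigma$ and $\tau$ are permutations. Let $\sH_m$ be the space of linear combinations of these words that are fixed by reversal. Let $\SJ_m\subseteq\sH_m$ be the subspace of \emph{Jordan polynomials}, spanned by the elements built with the triple product $\{a,b,c\}=abc+cba$. Let $\sJ_m$ be the corresponding multilinear part of the free Jordan pair (see \S\ref{ssec:jordan}). There are natural maps
\begin{equation}\label{eq:three}
\sJ_m\twoheadrightarrow\SJ_m\hookrightarrow\sH_m,
\end{equation}
and the kernel of the first is the space of multilinear \emph{special identities}.

\begin{theorem}\label{thm:main}
For the Cauchy cones we have:
\begin{enumerate}
\item Every homogeneous minimal generator of $I$ has degree at least two in each row and column that it involves.
\item For $r=s=m$, the space $(I/\fm I)_\two$ of minimal generators of degree $\two$ is dual to $\sH_m/\SJ_m$.
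\item For $r=s=m$, the maps $S_\two\twoheadrightarrow R_\two\hookrightarrow\tR_\two$ are isomorphic to the maps
\[
\bigoplus_{\mathcal P}\bigotimes_{B\in\mathcal P}\sH_{|B|/2}^*\twoheadrightarrow
\bigoplus_{\mathcal P}\bigotimes_{B\in\mathcal P}\SJ_{|B|/2}^*\hookrightarrow
\bigoplus_{\mathcal P}\bigotimes_{B\in\mathcal P}\sJ_{|B|/2}^*
\]
induced by \eqref{eq:three}. Here $\mathcal P$ runs over the partitions of the set of rows and columns into blocks with equally many rows and columns.
\end{enumerate}
\end{theorem}

A monomial of degree $\two$ is a union of cycles in the complete bipartite graph. Under \eqref{eq:cauchy} each cycle becomes a Parke--Taylor function, and the span of all Parke--Taylor functions is dual to a space of Lie polynomials. Keeping only the bipartite cycles amounts to evaluating Lie polynomials on off-diagonal $2\times2$ matrices, which gives $\SJ_m$. Integrality over $R$ is a bound on pole orders along the boundary of $\Mbar_{0,2m}$. We show that this bound expresses the relations of a $3$-graded Lie algebra, which gives $\sJ_m$.

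The origin of a Cauchy cone has zero columns, so it is not itself a point configuration. We get around this by realizing $C_{m,m}$ as a retract of an open subset of $V_{d,n}$.

\begin{theorem}\label{thm:local}
Let $m\ge3$, $d\ge2m-1$ and $n\ge d+m+1$. There is a non-degenerate configuration $\mathbf p\in V_{d,n}$ such that:
\begin{enumerate}
\item the ideal of $V_{d,n}$ at $\mathbf p$ needs at least $\dim\sH_m/\SJ_m\ge(m-1)!/2$ generators;
\item any set of multi-homogeneous bracket polynomials that defines $V_{d,n}$ as a scheme near $\mathbf p$ contains one that has degree greater than $\sqrt{2m}$ and involves at least $d+m+1$ points;
\item if $m\ge8$, then $V_{d,n}$ is not normal at $\mathbf p$.
\end{enumerate}
\end{theorem}

The Gale equations of \cite{CGMS18} have degree four and involve $d+4$ points. For the scheme $W_{d,n}$ that they define we can give the exact threshold.

\begin{theorem}\label{thm:gale}
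Let $d\ge3$ and $n\ge d+4$. The schemes $W_{d,n}$ and $V_{d,n}$ agree away from $Y_{d,n}$ if and only if $n=d+4$.
\end{theorem}

In particular $W_{3,8}$, which equals $V_{3,8}$ as a set by \cite{CGMS18}, is not reduced. Theorem~\ref{thm:gale} does not bear on the conjecture $W_{d,n}=V_{d,n}\cup Y_{d,n}$ of that paper, which concerns sets.

These results fall short of a full answer to Speyer and Sturmfels. We determine the generators only in the lowest degrees, and only in terms of Jordan polynomials, and we say nothing about degenerate configurations. See Question~\ref{q:all}.

\subsection{Background and context}

The closest earlier work on the ideal is \cite{CGMS18} and the paper of Agostini, Ramesh and Shen~\cite{ARS25}, whose results give the ideal of $C_{r,3}$. The latter authors study the image of $V_{d,n}$ in the Grassmannian, known as the ABCT variety~\cite{ABCT11}. Lam~\cite{Lam24} asked for its equations, and they show that quartics define it as a scheme when $d=2$. By Corollary~\ref{cor:abct}, no bound on the degree holds for all $d$. Caminata and Schaffler~\cite{CS21} gave the Gale equations a synthetic meaning.

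Several of our tools are standard. The Cauchy parametrization is used in coding theory~\cite{RS85} and in physics~\cite{ABCT11}. The linear relations among all Parke--Taylor functions are due to Kleiss and Kuijf~\cite{KK89}. Their duality with Lie polynomials is explained in \cite{FM19}, and their nonlinear relations are studied in \cite{HP25}. The recursion \eqref{eq:ward} is the Ward identity for currents at level zero, as in \cite{FZ92}. The cubic in \S\ref{ssec:gale} is the first equation of Martin's slope variety~\cite{Mar06}.

For Jordan algebras, Cohn~\cite{Coh54} showed that reversible elements need not be Jordan polynomials, and Glennie~\cite{Gle66} found explicit special identities. For triple systems see \cite{LM77}. Kashuba and Mathieu~\cite{KM21} used $3$-graded Lie algebras to study the dimensions of free Jordan algebras. We know of no earlier link between these questions and point configurations.

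\section{Rational normal curves and Cauchy matrices}

This section relates $V_{d,n}$ to the Cauchy cones in two ways. Proposition~\ref{prop:chart} describes a chart of the affine cone. Proposition~\ref{prop:slice} finds a smaller Cauchy cone, including its origin, inside $V_{d,n}$ itself.

We regard $R$ as a subring of $K=\CC(x,y,u,v)$ by means of \eqref{eq:cauchy}. Its grading is then the degree in the $u_i$ and $v_j$.

\begin{lemma}\label{lem:field}
If $r=s$, then $K$ is purely transcendental over the fraction field of $R$. Hence $\tR$ is the integral closure of $R$ in $K$.
\end{lemma}

\begin{proof}
This is clear for $r=1$. For $r\ge2$ the matrix $(1/a_{ij})$ is a general matrix of rank two, so $\dim R=4r-4$. It suffices to see that $x_1,x_2,y_1,u_1$ generate $K$ over the fraction field. The quotient $a_{ij}a_{i'j'}/a_{ij'}a_{i'j}$ is a cross-ratio of $x_i,x_{i'},y_j,y_{j'}$. So $x_1,x_2,y_1$ give all the $y_j$, and then all the $x_i$. After that, $u_1$ gives the $v_j$ and the remaining $u_i$.
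\end{proof}

Let $\widehat V_{d,n}$ be the affine multi-cone over $V_{d,n}$, an irreducible variety of $(d+1)\times n$ matrices.

\begin{proposition}\label{prop:chart}
The map $(g,a)\mapsto g\,[\mathrm{Id}\,|\,a]$ identifies $\GL_{d+1}\times C_{d+1,n-d-1}$ with the open subvariety of $\widehat V_{d,n}$ where the first $d+1$ columns are independent.
\end{proposition}

\begin{proof}
Since $\widehat V_{d,n}$ is $\GL_{d+1}$-stable, this open subvariety is $\GL_{d+1}\times Z$ for an irreducible variety $Z$. The rational normal curves through the coordinate points are the curves
\begin{equation}\label{eq:rnc}
t\mapsto\Big[\frac{u_1}{x_1-t}:\cdots:\frac{u_{d+1}}{x_{d+1}-t}\Big]
\end{equation}
with the $x_i$ distinct and the $u_i$ nonzero~\cite[Lecture 1]{Har92}. Thus the matrices \eqref{eq:cauchy} are dense in $Z$.
\end{proof}

Now let $d\ge2m-1$ and $n\ge d+m+1$, and let $e_1,\ldots,e_{d+1}$ be the standard basis.

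\begin{definition}\label{def:iota}
For an $m\times m$ matrix $a$, let $\iota(a)\in(\PP^d)^n$ be the configuration
\[
p_k=e_k\quad(k\le d+1),\qquad p_{d+1+j}=e_{m+j}+\sum_{i=1}^ma_{ij}e_i\quad(1\le j\le m),
\]
with any remaining points equal to $e_1$. Put $\mathbf p=\iota(0)$.
\end{definition}

\begin{proposition}\label{prop:slice}
There are an open set $U\subseteq(\PP^d)^n$ containing the image of $\iota$ and a morphism $\rho\colon U\to\CC^{m\times m}$ such that
\[
\rho\circ\iota=\mathrm{id},\qquad\iota(C_{m,m})\subseteq V_{d,n},\qquad\rho(V_{d,n}\cap U)\subseteq C_{m,m}.
\]
In particular, $\iota^{-1}(V_{d,n})=C_{m,m}$ as schemes.
\end{proposition}

\begin{proof}
We define $U$ by three open conditions. First, for $k\le d+1$ the $k$-th coordinate of $p_k$ is nonzero, and we scale it to be $1$. Second, these $d+1$ vectors form a basis. Third, the coordinates $b_{kj}$ of $p_{d+1+j}$ in this basis satisfy $b_{m+j,j}\ne0$ for $j\le m$. Set $\rho_{ij}=b_{ij}/b_{m+j,j}$. Then $\rho\circ\iota=\mathrm{id}$. The last inclusion follows from Proposition~\ref{prop:chart}, because submatrices and column scalings of Cauchy matrices are again Cauchy matrices.

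For the other inclusion, let $a$ be given by \eqref{eq:cauchy} with general parameters. Complete these to parameters of a curve \eqref{eq:rnc} by taking $u_k=\epsilon$ for $k>m$, $x_{m+j}=y_j+\epsilon v_j$ for $j\le m$, and $x_k$ general for $k>2m$. The point $t=y_j$ of this curve, scaled by $v_j$, is $e_{m+j}+\sum_ia_{ij}e_i+O(\epsilon)$. Letting $\epsilon\to0$ shows that $\iota(a)\in V_{d,n}$.

Both varieties are reduced, so $\iota^*$ and $\rho^*$ carry the ideal of each into the ideal of the other. Since $\iota^*\rho^*=\mathrm{id}$, the final claim follows.
\end{proof}

\section{The equations of lowest degree}\label{sec:lowest}

In this section we prove parts (1) and (2) of Theorem~\ref{thm:main}. We first reduce to connected graphs, then match cycles with Lie polynomials, and finally pass from Lie polynomials to Jordan polynomials.

\subsection{Graphs and their poles}

We begin with part (1).

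\begin{lemma}\label{lem:linear}
If $F\in I$ is homogeneous and has degree one in some row or column, then $F\in\fm I$.
\end{lemma}

\begin{proof}
Say $F=\sum_ja_{ij}F_j$, where the $F_j$ do not involve row $i$. The functions $1/(x_i-y_j)$ are linearly independent over the field generated by the variables other than $x_i$. Hence every $F_j$ lies in $I$.
\end{proof}

Until the end of \S\ref{sec:normalization} we take $r=s=m$. We use the variables $N=\{x_1,\ldots,x_m,y_1,\ldots,y_m\}$ as names for the rows and columns. For $T\subseteq N$, let $\wt(T)$ be the number of $x$'s in $T$ minus the number of $y$'s. Call $T$ \emph{balanced} if $\wt(T)=0$.

For a loopless multigraph $G$ on $N$, put
\[
f_G=\prod_{zz'\in G}\frac1{z-z'}.
\]
Edges between an $x$ and a $y$ are oriented from $x$ to $y$, and other edges arbitrarily. We call $G$ \emph{bipartite} if all its edges are of the first kind. Monomials of $S$ correspond to bipartite graphs. We drop the common factor $\prod u_i^2\prod v_j^2$ and view $R_\two$ and $\tR_\two$ as subspaces of $\CC(x,y)$. Then $R_\two$ is spanned by the $f_G$ with $G$ bipartite and $2$-regular.

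\begin{definition}
Let $f\in\CC(x,y)$ and let $T\subseteq N$ be nonempty. Substitute $z\mapsto z_0+\epsilon z$ for all $z\in T$, where $z_0$ and $\epsilon$ are new variables. Let $\ord_Tf$ be the order of the pole at $\epsilon=0$. If $\ord_Tf\le|T|$, let $\pi_Tf$ be the coefficient of $\epsilon^{-|T|}$.
\end{definition}

Thus $\ord_Tf_G$ is the number of edges of $G$ inside $T$. For $2$-regular $G$ we get $\pi_Tf_G=f_G$ if $T$ is a union of components of $G$, and $\pi_Tf_G=0$ otherwise.

For $B\subseteq N$ with $|B|\ge2$, let $\Lambda_B$ be the span of the \emph{Parke--Taylor functions} $f_G$, where $G$ is a cycle with vertex set $B$, not necessarily bipartite. A double edge counts as a cycle. For a partition $\mathcal P$ of $N$ into such blocks, multiplication embeds $\Lambda_{\mathcal P}=\bigotimes_{B\in\mathcal P}\Lambda_B$ in $\CC(x,y)$, since the factors use disjoint variables.

\begin{lemma}\label{lem:direct}
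The sum of the spaces $\Lambda_{\mathcal P}$ is direct.
\end{lemma}

\begin{proof}
The operator $\pi_T$ acts on $\Lambda_{\mathcal P}$ as $1$ if $T$ is a union of blocks, and as $0$ otherwise. These eigenvalues determine $\mathcal P$.
\end{proof}

\subsection{Cycles and Lie polynomials}

Let $Z$ be a finite set of variables, and let $g=(g_z)_{z\in Z}$ be elements of a Lie algebra $\fg$. Define a rational function with values in the enveloping algebra by
\[
\Omega_Z(g)=\sum\frac{g_{z_1}g_{z_2}\cdots g_{z_k}}{(z_1-z_2)(z_2-z_3)\cdots(z_{k-1}-z_k)},
\]
where the sum runs over all orderings $(z_1,\ldots,z_k)$ of $Z$.

\begin{lemma}\label{lem:ward}
If $|Z|\ge2$ and $z\in Z$, then
\begin{equation}\label{eq:ward}
\Omega_Z(g)=\sum_{z'\ne z}\frac{1}{z-z'}\,\Omega_{Z\setminus z}(g^{z,z'}),
\end{equation}
where $g^{z,z'}$ is obtained by deleting $g_z$ and replacing $g_{z'}$ with $[g_z,g_{z'}]$. The values of $\Omega_Z(g)$ have the same span as the multilinear Lie monomials in the $g_z$.
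\end{lemma}

\begin{proof}
Insert $z$ into an ordering of $Z\setminus z$, after $z'$ and before $z''$. The coefficient is multiplied by
\[
\frac{z'-z''}{(z'-z)(z-z'')}=\frac1{z-z''}-\frac1{z-z'}.
\]
The right side is also correct at the two ends of the ordering, if the term of the missing neighbor is omitted. Collecting the terms with denominator $z-z'$ gives \eqref{eq:ward}.

By \eqref{eq:ward} and induction, the values of $\Omega_Z(g)$ are multilinear Lie polynomials. Conversely, a linear form that kills these values also kills the values of each residue $\Omega_{Z\setminus z}(g^{z,z'})$. Every Lie monomial has an innermost commutator $[g_z,g_{z'}]$, so by induction the form kills all of them.
\end{proof}

Put $N'=N\setminus y_m$, $g_{x_i}=X_i$ and $g_{y_j}=Y_j$. Let $\Lie_m$ be the space of multilinear Lie polynomials in these $2m-1$ letters. It has dimension $(2m-2)!$. For $f\in\Lambda_N$ put $f^\infty=\lim_{y_m\to\infty}y_m^2f$.

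\begin{proposition}\label{prop:lie}
There is an isomorphism $\Lie_m^*\to\Lambda_N$, $\lambda\mapsto f_\lambda$, defined by
\[
f_\lambda^\infty=(-1)^{m-1}\lambda(\Omega_{N'}(g)).
\]
\end{proposition}

\begin{proof}
If $G$ and $G'$ are $2$-regular, then $f_G/f_{G'}$ is $\PGL_2$-invariant, and an invariant function is determined by its restriction to $y_m=\infty$. So $f\mapsto f^\infty$ is injective on $\Lambda_N$. Cutting cycles open at $y_m$ shows that its image is the span of the coefficients of $\Omega_{N'}(g)$. By Lemma~\ref{lem:ward}, $\lambda\mapsto\lambda(\Omega_{N'}(g))$ is an isomorphism from $\Lie_m^*$ onto this span.
\end{proof}

\subsection{From Lie polynomials to Jordan polynomials}\label{ssec:jordan}

A \emph{Jordan pair}~\cite{Loo75} consists of vector spaces $P^+,P^-$ and trilinear maps $P^\pm\times P^\mp\times P^\pm\to P^\pm$ that are symmetric in the outer arguments and satisfy
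\[
\{a,b,\{c,e,f\}\}-\{c,e,\{a,b,f\}\}=\{\{a,b,c\},e,f\}-\{c,\{b,a,e\},f\}.
\]
If $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$ is a graded Lie algebra, then $(\fg_1,\fg_{-1})$ is a Jordan pair with $\{a,b,c\}=[[a,b],c]$. By the Tits--Kantor--Koecher construction, every Jordan pair arises in this way~\cite{LN19}.

Give the letters $X_i$ degree $1$ and the letters $Y_j$ degree $-1$, and let $\fg$ be the quotient of the free Lie algebra by the ideal generated in degrees other than $-1,0,1$. The pair $(\fg_1,\fg_{-1})$ is generated by the letters, because any subpair $P$ spans a subalgebra $P^-\oplus[P^+,P^-]\oplus P^+$. By the previous paragraph it is the free Jordan pair. Its multilinear part is therefore
\begin{equation}\label{eq:J}
\sJ_m=\Lie_m\big/\big\langle\text{monomials with a submonomial on some $T$ with }|\wt(T)|\ge2\big\rangle.
\end{equation}

\begin{proposition}\label{prop:special}
The composite $\Lie_m\to\sJ_m\to\sH_m$ deletes the non-alternating words of a Lie polynomial. The span of the connected monomials in $S_\two$ can be identified with $\sH_m^*$ in such a way that its map to $\Lambda_N\cong\Lie_m^*$ is dual to this composite.
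\end{proposition}

\begin{proof}
Substitute $X_i\mapsto X_iE_{12}$ and $Y_j\mapsto Y_jE_{21}$, where $E_{12}$ and $E_{21}$ are $2\times2$ matrix units. This kills exactly the non-alternating words. Moreover
\[
[[aE_{12},bE_{21}],cE_{12}]=(abc+cba)E_{12},
\]
and likewise with the two units exchanged. This proves the first claim.

A connected monomial of degree $\two$ is a bipartite cycle $G$ through all of $N$. Deleting $y_m$ turns it into an alternating word, defined up to reversal. Let $\lambda_G\in\sH_m^*$ extract the coefficient of this word. The $\lambda_G$ form a basis of $\sH_m^*$. The coefficient of the word in $\Omega_{N'}(g)$ is $(-1)^{m-1}f_G^\infty$, because $m-1$ of its edges are read from $y$ to $x$. So $\lambda_G$ corresponds to $f_G$ under Proposition~\ref{prop:lie}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
Part (1) is Lemma~\ref{lem:linear}. Sort the monomials of degree $\two$ by the partition of $N$ into components. Lemma~\ref{lem:direct} and Proposition~\ref{prop:special} identify $S_\two\to R_\two$ with the first map in part (3). So $I_\two$ is a direct sum over partitions. The summand of the one-block partition is $(\sH_m/\SJ_m)^*$. Every other summand is the kernel of a tensor product of maps, and hence lies in $\fm I$.

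Conversely, $(\fm I)_\two$ is spanned by products of monomials with minimal generators of degree less than $\two$. By part (1), such a generator has degree $2$ on a proper subset of $N$ and degree $0$ elsewhere. So these products involve only disconnected graphs.
\end{proof}

\subsection{Some explicit generators}

\begin{proposition}\label{prop:cycle}
Let $m\ge3$. For each cyclic ordering $(j_1,\ldots,j_m)$ of the columns, the polynomial
\[
\delta=\det\big(a_{i,j_k}\,a_{i,j_{k+1}}\big)_{1\le i,k\le m},\qquad j_{m+1}=j_1,
\]
lies in $I_\two$. Taken up to reversal, these orderings give $(m-1)!/2$ elements that are linearly independent modulo $\fm I$.
\end{proposition}

\begin{proof}
On Cauchy matrices we have
\[
\frac{y_j-y_{j'}}{v_jv_{j'}}\,a_{ij}a_{ij'}=u_i^2\Big(\frac1{x_i-y_j}-\frac1{x_i-y_{j'}}\Big).
\]
Summing around the cycle gives a linear relation among the columns of the determinant, so $\delta\in I$. Its $m!$ terms are distinct connected monomials, and each of them determines the ordering up to reversal. We saw above that $(\fm I)_\two$ involves only disconnected monomials.
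\end{proof}

\begin{example}
For $m=3$, the equation $\delta=0$ says that the three coordinate points of $\PP^2$ and the three columns of $a$ lie on a conic. The cone $C_{3,3}$ is a hypersurface, so $\SJ_3$ has codimension one in the six-dimensional space $\sH_3$. Thus the equation of Pascal's theorem, read as a linear form on words, is exactly the test for an element of $\sH_3$ to be a Jordan polynomial.
\end{example}

\section{The normalization}\label{sec:normalization}

Here we finish the proof of Theorem~\ref{thm:main} by computing $\tR_\two$. We express integrality through pole orders, translate the pole orders into Lie theory, and then apply Glennie's identity. For $m=1$ we have $\tR=R=S$, so assume $m\ge2$.

\subsection{Integrality and pole orders}

A $\PGL_2$-invariant function $h\in\CC(x,y)$ is a rational function on the smooth projective variety $\Mbar_{0,N}$. For $2\le|T|\le2m-2$, the number $\ord_Th$ is the order of its pole along the boundary divisor $\Delta_T$. If $y_m\notin T$, this order may be computed after setting $y_m=\infty$. Call $f$ \emph{admissible} if $f/f_G$ is a regular function on $\mathrm M_{0,N}$ for one, and hence every, $2$-regular graph $G$.

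\begin{lemma}\label{lem:integral}
Every $f\in\tR_\two$ is admissible and satisfies
\begin{equation}\label{eq:bound}
\ord_Tf\le|T|-|\wt(T)|
\end{equation}
for all nonempty $T$. Conversely, an admissible $f$ lies in $\tR_\two$ if \eqref{eq:bound} holds for all $T\subsetneq N'$ with $|T|\ge2$.
\end{lemma}

\begin{proof}
An element $f\in\tR_\two$ satisfies a homogeneous equation
\begin{equation}\label{eq:integral}
f^t+c_1f^{t-1}+\cdots+c_t=0,
\end{equation}
where $c_k$ is a combination of functions $f_G$ with $G$ bipartite and $2k$-regular. Such a graph has at most $k(|T|-|\wt(T)|)$ edges inside $T$, which gives \eqref{eq:bound}. If $G$ is $2$-regular, then \eqref{eq:integral} shows that $f/f_G$ is integral over the coordinate ring of $\mathrm M_{0,N}$. It is invariant because $\PGL_2$ is connected, and it is regular because $\mathrm M_{0,N}$ is normal.

For the converse, let $\mathcal O$ be a valuation ring of $K$ containing $R$. By Lemma~\ref{lem:field} it suffices to show that $\xi=f\prod u_i^2\prod v_j^2$ lies in $\mathcal O$. The valuation has a center $q$ on $\Mbar_{0,N}$. The boundary divisors through $q$ are indexed by subsets $T\subsetneq N'$, any two of which are nested or disjoint.

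Run through these sets from smaller to larger, and finally through $N$. Inside each set, pair unmatched $x$'s with unmatched $y$'s for as long as possible. Doubling the edges of the resulting perfect matching gives a bipartite $2$-regular graph $G$ with $\ord_Tf_G=|T|-|\wt(T)|$ for each of our sets. So $f/f_G$ has no polar divisor through $q$. It is therefore regular at $q$ and lies in $\mathcal O$. Since $\xi$ is the product of $f/f_G$ and a monomial in the $a_{ij}$, we are done.
\end{proof}

\begin{lemma}\label{lem:poles}
Let $T\subseteq Z$ be nonempty.
\begin{enumerate}
\item We have $\ord_T\Omega_Z(g)\le|T|-1$. The coefficient of $\epsilon^{1-|T|}$ is $\Omega_{(Z\setminus T)\cup z_0}$, where the new variable $z_0$ carries the element $\Omega_T(g)$.
\item If $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$ and the $g_z$ are homogeneous, then
\[
\ord_T\Omega_Z(g)\le|T|-|w|,\qquad w=\sum_{z\in T}\deg g_z.
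\]
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims hold for $|T|=1$. Otherwise apply \eqref{eq:ward} with some $z\in T$ and use induction on $|T|$.

For (1), the terms with $z'\notin T$ have order at most $|T|-2$. The terms with $z'\in T$ have an extra factor $1/(\epsilon(z-z'))$, and their leading coefficients add up as claimed by \eqref{eq:ward} for $\Omega_T$.

For (2), each commutator $[g_z,g_{z'}]$ is zero or homogeneous of degree $-1$, $0$ or $1$. If $z'\in T$, the total degree on $T\setminus z$ is still $w$, so the term has order at most $1+(|T|-1-|w|)$. If $z'\notin T$, that total degree is $w-\deg g_z$, so the term has order at most $(|T|-1)-(|w|-1)$.
\end{proof}

\begin{proposition}\label{prop:free}
For $\lambda\in\Lie_m^*$, we have $f_\lambda\in\tR_\two$ if and only if $\lambda$ factors through $\sJ_m$.
\end{proposition}

\begin{proof}
The function $f_\lambda$ is admissible, and $\ord_Tf_\lambda=\ord_Tf_\lambda^\infty$ for $T\subsetneq N'$ with $|T|\ge2$. If $\lambda$ factors through $\sJ_m$, we may compute $\Omega_{N'}(g)$ in the free $3$-graded Lie algebra. Lemma~\ref{lem:poles}(2) and Lemma~\ref{lem:integral} then give $f_\lambda\in\tR_\two$.

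Conversely, let $f_\lambda\in\tR_\two$, and let $T\subseteq N'$ have $|\wt(T)|\ge2$. Then $T\ne N'$, and \eqref{eq:bound} gives $\ord_Tf_\lambda\le|T|-2$. So $\lambda$ kills the coefficient described in Lemma~\ref{lem:poles}(1). By two applications of Lemma~\ref{lem:ward}, the values of this coefficient span all Lie monomials with a submonomial on $T$. Now use \eqref{eq:J}.
\end{proof}

\subsection{Splitting off disconnected terms}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
For a balanced set $B$, let $R(B)\subseteq R$ be the coordinate ring of the Cauchy cone on the rows and columns in $B$, and let $\tR(B)$ be its normalization. Put
\[
E=\bigoplus_{\mathcal P}\bigotimes_{B\in\mathcal P}\big(\tR(B)_\two\cap\Lambda_B\big)\subseteq\tR_\two,
\]
where $\mathcal P$ runs over the partitions into balanced blocks. In view of \S\ref{ssec:jordan} and Proposition~\ref{prop:free}, it remains to prove that $E=\tR_\two$. We use induction on $m$. Let $f\in\tR_\two$.

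First we show that $\pi_Tf\in E$ for every nonempty $T\subsetneq N$. By \eqref{eq:bound}, $\pi_Tf=0$ unless $T$ is balanced. If it is, make the substitution defining $\ord_T$ in \eqref{eq:integral}, multiply by $\epsilon^{t|T|}$, and set $\epsilon=0$. Only graphs with no edge leaving $T$ survive. So $\pi_Tf$, with the factor $\prod u_i^2\prod v_j^2$ restored, is integral over $R(T)\otimes R(N\setminus T)$. By Lemma~\ref{lem:field}, $K(z_0)$ is purely transcendental over the fraction field of this ring. Hence $\pi_Tf$ lies in its normalization $\tR(T)\otimes\tR(N\setminus T)$. By induction $\pi_Tf\in E$, and it involves only partitions refining $\{T,N\setminus T\}$.

Next, if $T'\subseteq T$ and $\pi_{T'}f=0$, then $\pi_{T'}\pi_Tf=0$. To see this, make the two substitutions in turn, with parameters $\epsilon$ and $\epsilon'$. Every difference $z-z'$ becomes a monomial in $\epsilon,\epsilon'$ times a unit at $\epsilon=\epsilon'=0$. So $f$ has a Laurent expansion in both parameters, and $\pi_{T'}\pi_Tf$ is the coefficient of $\epsilon^{-|T|}\epsilon'^{\,-|T'|}$. It vanishes because the pole order in $\epsilon'$ is less than $|T'|$.

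Now choose a smallest $T\subsetneq N$ with $y_m\in T$ and $h=\pi_Tf\ne0$, if there is one. By the previous paragraph, $T$ is a block of every partition occurring in $h$. So $\pi_Th=h$, and for $T''\ni y_m$ we have $\pi_{T''}h=0$ unless $T''\supseteq T$. Replace $f$ by $f-h$ and repeat. After finitely many steps we have changed $f$ by an element of $E$ and reached
\[
\ord_Tf\le|T|-1\quad\text{for all }T\subsetneq N\text{ containing }y_m.
\]

An admissible $f$ defines the top form $f\prod_{z\in N}dz/\mathrm{vol}(\PGL_2)$ on $\mathrm M_{0,N}$. Its pole along $\Delta_T$ has order $\ord_Tf-|T|+2$. So our $f$ defines a form with at most simple poles on $\Mbar_{0,N}$. The space of such forms has dimension $(2m-2)!$ by \cite{KT09}. It contains $\Lambda_N$, which has the same dimension by Proposition~\ref{prop:lie}. Hence $f\in\tR_\two\cap\Lambda_N\subseteq E$.
\end{proof}

\subsection{Glennie's identity}

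\begin{corollary}\label{cor:glennie}
If $m\ge8$, then $R_\two\ne\tR_\two$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}(3) it suffices to show that $\sJ_8\to\SJ_8$ is not injective. Glennie~\cite{Gle66} found a multi-homogeneous Jordan algebra polynomial of degree $8$ that vanishes in every associative algebra under the product $\frac12(ab+ba)$, but not in the exceptional Jordan algebra $A$.

Replace each product $a\cdot c$ in it by $\frac12\{a,Y,c\}$. This gives an element of the free Jordan pair, of degree $8$ in the $X$'s and $7$ in $Y$. Its image in the free associative algebra is zero, since $(a,c)\mapsto aYc$ is an associative product. The element itself is nonzero, since on the pair $(A,A)$ with $Y=1$ it is Glennie's polynomial. Its full linearization is a nonzero element of the kernel.
\end{proof}

\section{Equations for the Veronese compactification}

We now return to point configurations. We first transfer the results on Cauchy cones along Proposition~\ref{prop:slice}, and then treat the Gale equations by a separate argument that works for every $d\ge3$.

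\subsection{Bracket equations and normality}

Let $\Alt$ be the projection of $S_\two$ onto the polynomials that are alternating under permutations of the $m$ rows. It preserves $I_\two$ and $(\fm I)_\two$.

\begin{lemma}\label{lem:minors}
Let $m\ge3$. Suppose that the ideal of $C_{m,m}$ is generated at the origin by homogeneous polynomials $F_\alpha$, where $F_\alpha$ is a linear combination of products of $k_\alpha$ minors, the empty minor being allowed. Then some nonzero $F_\alpha$ has degree $\two$ and satisfies $\binom{k_\alpha}2\ge m$.
\end{lemma}

\begin{proof}
The $F_\alpha$ span $I/\fm I$. The determinants of Proposition~\ref{prop:cycle} are alternating and do not lie in $\fm I$. So some $F_\alpha$ has degree $\two$ and $\Alt F_\alpha\ne0$.

In a product of $k$ minors of degree $\two$, each row occurs in exactly two of the minors. If $\binom k2<m$, then two rows occur in the same two minors. Exchanging these rows fixes the product, so $\Alt$ kills it.
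\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $\mathbf p=\iota(0)$ as in Definition~\ref{def:iota}. By Proposition~\ref{prop:slice}, generators of the ideal of $V_{d,n}$ at $\mathbf p$ pull back to generators of the ideal of $C_{m,m}$ at the origin. So (1) follows from Theorem~\ref{thm:main}(2) and Proposition~\ref{prop:cycle}.

For (2), consider a bracket that is not identically zero on $\iota(a)$. It contains every $e_k$ with $k>2m$, and up to sign it is a minor of $a$. This minor uses row $i$ exactly when the bracket omits $e_i$. It uses column $j$ exactly when the bracket contains both $e_{m+j}$ and $p_{d+1+j}$. In particular, a multi-homogeneous bracket polynomial of degree $k$ pulls back to a homogeneous combination of products of $k$ minors.

By Lemma~\ref{lem:minors}, one of the given polynomials has $\binom k2\ge m$ and a nonzero pull-back of degree $\two$. Then $k>\sqrt{2m}$ and $k\ge3$. Take one of its bracket monomials with nonzero pull-back. Every column is used, and each row is used by only two of the $k$ brackets. So all $d+m+1$ distinct vectors of $\iota(a)$ occur in this monomial.

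For (3), suppose that $V_{d,n}$ is normal at $\mathbf p$, and let $\xi=\alpha/\beta\in\tR_\two$ with $\alpha,\beta\in R$. Then $\rho^*\alpha=\gamma\,\rho^*\beta$ for some $\gamma$ in the local ring at $\mathbf p$. Applying $\iota^*$ gives $\xi\in R_\fm$, and so $\xi\in R$ by homogeneity. This contradicts Corollary~\ref{cor:glennie}.
\end{proof}

The same results apply to two quotients of $V_{d,n}$. The ABCT variety is the subvariety of $\mathrm{Gr}(d+1,n)$ formed by the row spans of the full rank matrices in $\widehat V_{d,n}$. The GIT quotients of $V_{d,n}$ by $\SL_{d+1}$ are birational models of $\Mbar_{0,n}$~\cite{Gia13}.

\begin{corollary}\label{cor:abct}
We have:
\begin{enumerate}
\item If $m=\min(d+1,n-d-1)\ge3$, then Pl\"ucker forms of degree at most $\sqrt{2m}$ do not define the ABCT variety as a subscheme of $\mathrm{Gr}(d+1,n)$.
\item If $m\ge8$, then the ring of $\SL_m$-invariants of $V_{m-1,2m}$, for weight $2m-2$ on the first $m$ points and weight $2$ on the others, is not normal.
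\end{enumerate}
\end{corollary}

\begin{proof}
For (1), we may assume that the forms are multi-homogeneous. A standard chart of the ABCT variety is $C_{d+1,n-d-1}$, and on it the Pl\"ucker coordinates are minors. Setting the entries outside an $m\times m$ submatrix to zero maps the ideal of this cone onto that of $C_{m,m}$. Now apply Lemma~\ref{lem:minors}.

For (2), restriction to the matrices $[\mathrm{Id}\,|\,a]$ embeds the ring of invariants in $\bigoplus_tR_{t\cdot\two}$. It is onto, because a monomial of degree $t\cdot\two$ is a product of $2mt$ brackets with the required weights. An element $f\in\tR_\two\setminus R_\two$ is integral over this ring by \eqref{eq:integral}. It also lies in its fraction field. Indeed, $f$ is admissible, and the cross-ratios $a_{ij}a_{i'j'}/a_{ij'}a_{i'j}$ generate the function field of $\mathrm M_{0,N}$ and are quotients of elements of $R_\two$.
\end{proof}

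\subsection{The Gale equations}\label{ssec:gale}

We use the following facts from \cite[\S4]{CGMS18}. Each equation of $W_{d,n}$ is a bracket quartic that vanishes on $V_{d,n}$. It involves $d+4$ points, with degree $2$ in six of them and degree $4$ in the others. When $n=d+4$, the equations restrict on $[\mathrm{Id}\,|\,a]$, up to sign, to the $6\times6$ determinants expressing that six columns of $[a^t\,|\,{-\mathrm{Id}_3}]$ lie on a conic.

\begin{proof}[Proof of Theorem~\ref{thm:gale}]
Let $n=d+4$. After reordering the points we may work in the chart of Proposition~\ref{prop:chart}. The determinants that use all three columns of $-\mathrm{Id}_3$ are, up to sign, the maximal minors of the matrix with rows $(a_{i1}a_{i2},\,a_{i2}a_{i3},\,a_{i3}a_{i1})$. These generate a prime ideal of codimension $d-1$ by \cite[\S\S1--3]{ARS25}. This is the codimension of $C_{d+1,3}$, so they generate its ideal.

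Now let $s=n-d-1\ge4$. Write the standard basis as $e_0,\ldots,e_d$. To a $d\times s$ matrix $a$ attach the non-degenerate configuration
\[
e_1,\ \ldots,\ e_d,\qquad q_j=e_0+\sum_{i=1}^da_{ij}e_i\quad(0\le j\le s),
\]
where $a_{i0}=0$. Let $I_W\subseteq I_V$ be the pull-backs of the ideals of $W_{d,n}$ and $V_{d,n}$. They are graded by the degrees in the rows, so it suffices to prove $I_W\ne I_V$. By Proposition~\ref{prop:chart}, $I_V$ is obtained from the ideal of $C_{d+1,s}$ by setting the entries of row $0$ equal to $1$. Sending $x_0$ to infinity, we see that $I_V$ is the ideal of the matrices $a_{ij}=u_i/(x_i-y_j)$.

Suppose that $F$ has degree $0$ or $2$ in each row. Define $\Theta(F)$ by replacing each product $a_{ij}a_{ij'}$ with a variable $c_{jj'}=c_{j'j}$ that does not depend on $i$. In other words, view $F$ as a multilinear form in the tensor squares of the rows, and restrict it to the diagonal. The map $\Theta$ is multiplicative on polynomials that involve disjoint sets of rows.

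We claim that $\Theta$ kills the part of $I_W$ of degree $(2,2,2,0,\ldots,0)$. A Gale equation of degree $k$ in the point $e_i$ has degree $4-k$ in row $i$. So only equations involving all of $e_1,\ldots,e_d$ can contribute. Such an equation $F$ has degree $0$ or $2$ in each row and involves four further points $q_{j_0},\ldots,q_{j_3}$. By $\SL_{d+1}$-invariance it is a polynomial in the vectors
\[
b_i=(a_{ij_k}-a_{ij_0})_{k=1,2,3}.
\]
It vanishes when $b_{ik}=u_i/(x_i-y_k)$. For fixed distinct $y_1,y_2,y_3$, the tensor squares of such vectors span the hyperplane
\[
(y_1-y_2)c_{12}+(y_2-y_3)c_{23}+(y_3-y_1)c_{31}=0
\]
in $\mathrm{Sym}^2\CC^3$. These hyperplanes sweep out a dense set as $y$ varies. So $\Theta(F)=0$, and the claim follows by multiplicativity.

On the other hand, consider the nonzero cubic
\[
\tau=(c_{12}-c_{14})(c_{23}-c_{24})(c_{13}-c_{34})-(c_{13}-c_{14})(c_{12}-c_{24})(c_{23}-c_{34}).
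\]
For fixed distinct $y_j$, let $L$ be the linear space of vectors $c_{jj'}=(t_j-t_{j'})/(y_j-y_{j'})$. On $L$ we have $c_{jk}-c_{jl}=(y_k-y_l)[j,k,l]$, where $[j,k,l]$ is the second divided difference of $t$, which is symmetric in its indices. So both products in $\tau$ equal
\[
(y_1-y_4)(y_2-y_4)(y_3-y_4)\,[1,2,4]\,[2,3,4]\,[1,3,4],
\]
and $\tau$ vanishes on $L$. If $a_{ij}=u_i/(x_i-y_j)$, then for every $i$ the vector $(a_{ij}a_{ij'})_{j<j'}$ lies in $L$, with $t_j=u_i^2/(x_i-y_j)$. Therefore the polarization of $\tau$, evaluated on these vectors for $i=1,2,3$, is an element of $I_V$ of degree $(2,2,2,0,\ldots,0)$. Its image under $\Theta$ is $\tau\ne0$, so it does not lie in $I_W$.
\end{proof}

We close with the question that Theorem~\ref{thm:main} leaves open. A positive answer would mean that Jordan polynomials determine the entire scheme structure of $V_{d,n}$ away from $Y_{d,n}$.

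\begin{question}\label{q:all}
Is the ideal of $C_{r,s}$ generated by the spaces $(\sH_m/\SJ_m)^*$ attached to its square submatrices?
\end{question}

\end{document}
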